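# A first order phase transition for symmetric exclusion with a cooperative reservoir

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the symmetric simple exclusion process in $[1,N]$ with particles injected at $N$, removed at $1$, and born in a fixed window at the left end whenever that window contains at least two particles. Fick's law holds for every birth rate. If the removal rate is small, the limiting current and density profile jump at a critical birth rate. If births require three particles there is no transition. When the injection is replaced by removal, the system dies out in a time polynomial in $N$. The exponent is $2$ below the critical rate and can be arbitrarily large above it.

## 1. Introduction

Particles move on $\Lambda_N=\{1,\dots,N\}$ as a symmetric simple exclusion process. At $N$ they are in contact with a reservoir of density $\beta$, and at $1$ they are removed at rate $\delta$. Births are confined to the window $I=\{1,\dots,K\}$ and are cooperative: if $I$ contains at least $k$ particles, it is filled at rate $\lambda$. The parameters do not depend on $N$. For $K=3$ and $k=2$ this is the reaction $2A\to3A$ of the sexual reproduction process [18], restricted to three sites.

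Nonlinear boundary rules raise the question of how much the macroscopic behavior depends on the way a reservoir is modeled. For the current reservoirs of [5], De Masi, Presutti, Tsagkarogiannis and Vares proved that a discrepancy survives up to time $t$ with probability at most $ce^{-bt/N^2}$ [6], and that the steady state is approached at a rate of order $N^{-2}$ [7]. Following a question of Spohn, Erignoux, Landim and Xu [11] found the stationary profile for boundary rules which preserve the degree of low order polynomials, depend weakly on the configuration, or are speeded up. See [9, 10] for the evolution in time.

Phase transitions caused by the boundaries are well known when the bulk is driven [13, 19], and one has been observed for symmetric exclusion with nonlocal jumps [16]. The closest work is [2, 3, 4], where a single diffusing particle can branch at the boundary. Field theory and simulations there indicate a continuous transition, except in a solvable variant without exclusion.

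We prove that a *first order* transition occurs with a symmetric nearest neighbor bulk and a local boundary rule: for $k=2$ and $\beta=1$, the limiting current is a discontinuous function of $\lambda$. For $\beta=0$ the same rule makes the relaxation polynomially slow, with an arbitrarily large exponent, so the bounds of [6, 7] do not extend to general monotone reservoirs. We know of no earlier proof of either phenomenon.

Here is the heuristic reason. Suppose that births pause while the bulk has density $\rho$. After a time $t$, returning particles occupy the window with density of order $\rho t^{-1/2}$, so $k$ of them meet there at a rate of order $\rho^kt^{-k/2}$. For $k\ge3$ this is integrable and some pause lasts forever. For $k=2$ the length of a pause has a power law tail with exponent proportional to $\rho^2$. Its mean must be finite, so $\rho$ cannot be small and positive.

This is the mechanism of one-dimensional $1/|x-y|^2$ percolation. Our lower bound on the jump is modeled on the inequality of Aizenman and Newman [1]. Our proof that the active phase exists takes from [8, 15, 17] the idea of bridging isolated defects scale by scale. The role of the independent long edges is played here by encounters of correlated particles which the process itself has produced.

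The results have limits. The transition is proved for small $\delta$. For $0<\beta<1$ we prove that there is a transition, but we do not locate it or prove that it is of first order. The exact relaxation exponent above the critical rate is not determined.

## 2. Model and results

Fix integers $K>k\ge2$, and $0<\delta\le1$, $\lambda>0$, $0\le\beta\le1$. For $\eta\in\{0,1\}^{\Lambda_N}$, $N>K$, let $\eta(I)=\sum_{x\in I}\eta(x)$. We write $\eta^{(x,x+1)}$ for $\eta$ with the values at $x$ and $x+1$ exchanged, and $\eta^{(+,B)}$, $\eta^{(-,B)}$ for $\eta$ with the value $1$, respectively $0$, on $B$. The generator is the sum of

$$L_0f(\eta)=\sum_{x=1}^{N-1}\big[f(\eta^{(x,x+1)})-f(\eta)\big],\tag{2.1}$$

$$L_{\rm death}f(\eta)=\delta\big[f(\eta^{(-,1)})-f(\eta)\big],\tag{2.2}$$

$$L_{\rm birth}f(\eta)=\lambda\,\mathbf 1_{\eta(I)\ge k}\big[f(\eta^{(+,I)})-f(\eta)\big],\tag{2.3}$$

$$L_\beta f(\eta)=\beta\big[f(\eta^{(+,N)})-f(\eta)\big]+(1-\beta)\big[f(\eta^{(-,N)})-f(\eta)\big].\tag{2.4}$$

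For $\beta>0$ the process is irreducible. Let $\mu_N$ be its stationary measure, and $J_N=\beta-\mu_N[\eta(N)]$ the stationary current from right to left. Set

$$u(x)=x-1+\delta^{-1},\qquad \kappa=\sum_{1\le x<y\le K}u(x)u(y).$$

Below, $\delta_0>0$ is an absolute constant.

**Theorem 2.1.** *Let $\beta=1$. There is $\rho=\rho(\lambda)\in[0,1]$ such that $NJ_N\to1-\rho$ and, for every continuous $G$,*

$$\frac1N\sum_{x=1}^NG(x/N)\eta(x)\longrightarrow\int_0^1G(r)\,[\rho+(1-\rho)r]\,dr\quad\text{in }L^2(\mu_N).\tag{2.5}$$

*If $k\ge3$, then $\rho=0$ for all $\lambda$. If $k=2$ and $\delta\le\delta_0$, there is $\lambda_c\in(0,\infty)$ such that*

$$\rho(\lambda)=0\ \text{ for }\lambda<\lambda_c,\qquad\rho(\lambda)\ge\sqrt{\frac{\pi}{\kappa\lambda}}\ \text{ for }\lambda\ge\lambda_c.\tag{2.6}$$

*In particular, the limiting current and profile are discontinuous at $\lambda_c$.*

For $\beta=0$ the empty configuration is absorbing. Let $S_N(t)$ be the probability that the process started from the full configuration is nonempty at time $t$.

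**Theorem 2.2.** *Let $\beta=0$, and let $\rho$ be the number in Theorem 2.1.*

(a) *There is $z<\infty$ such that $S_N(t)\le2e^{-t/N^z}$ for all large $N$ and all $t$. If $\rho=0$, any $z>2$ can be used.*

(b) *Let $k=2$ and $z<\infty$. If $\delta$ is small enough and then $\lambda$ is large enough, $S_N(t)\ge\frac12e^{-t/N^z}$ for all large $N$ and all $t$.*

The exponent $2$ in (a) cannot be lowered, since a particle in the middle of $\Lambda_N$ needs a time of order $N^2$ to reach an endpoint.

**Theorem 2.3.** *Let $0<\beta<1$. If $\rho=0$, then $NJ_N\to\beta$. If $k=2$, $\delta\le\delta_0$ and $\lambda$ is large enough, then $\limsup NJ_N<\beta$.*

## 3. The auxiliary processes

The first auxiliary process lives on the half-line $\{1,2,\dots\}$. Its generator is $L=L_0+L_{\rm death}+L_{\rm birth}$, with the sum in (2.1) extended to all $x\ge1$. We construct it from independent Poisson clocks: one of rate $1$ for each bond, one of rate $\delta$ and one of rate $\lambda$. The process in $\Lambda_N$ uses the same clocks, except that a ring of the bond $(N,N+1)$ resamples $\eta(N)$ with density $\beta$. Every update preserves the coordinatewise order. On $\Lambda_N$, the half-line process stays between the processes with $\beta=0$ and $\beta=1$ if it starts between them.

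By monotonicity, the half-line process started from the full configuration converges to the maximal stationary measure $\nu$; see [14]. Denote by $\rho_t$ its mean occupation of $K$ at time $t$, and define $\rho$ by

$$\rho_t\downarrow\rho=\nu[\eta(K)].\tag{3.1}$$

By stationarity, $\nu[\eta(x)]$ is affine in $x\ge K$. Being bounded, it equals $\rho$ there. Any particle can move to $K$, so $\rho=0$ exactly when $\nu$ is concentrated on the empty configuration.

Let $\beta=1$. Then $\mu_N$ dominates $\nu$. Every limit point of $\mu_N$ is stationary for $L$, because local functions form a core, and is therefore dominated by $\nu$. Hence

$$\mu_N\to\nu\qquad(\beta=1).\tag{3.2}$$

**Lemma 3.1.** *Let $\mu$ be $\mu_N$ with $\beta=1$, or let $\mu=\nu$ and $N=\infty$. Let $\rho^N_t$ be the mean occupation of $K$ at time $t$ for the corresponding process started from the full configuration. For every probability vector $\psi$ on $\{K+1,\dots,N\}$ and every $t_0>0$,*

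$$\operatorname{Var}_\mu\langle\psi,\eta\rangle\le(1+4t_0)\max\psi+2\big(\rho^N_{t_0}-\mu[\eta(K)]\big),\tag{3.3}$$

*where $\langle\psi,\eta\rangle=\sum_x\psi(x)\eta(x)$.*

*Proof.* Let $\psi_s$ solve the discrete heat equation in $\{K+1,\dots,N\}$ with initial datum $\psi$ and zero boundary values. For the stationary process,

$$\langle\psi,\eta_0\rangle=\langle\psi_t,\eta_{-t}\rangle+\int_0^t\big[\psi_s(K+1)\eta_{-s}(K)+\psi_s(N)\big]ds+M,$$

where the term $\psi_s(N)$ is absent if $N=\infty$. The martingale term satisfies

$$E[M^2]\le\int_0^\infty\sum_x\big(\psi_s(x+1)-\psi_s(x)\big)^2ds\le\tfrac12\max\psi .$$

By recurrence, $\langle\psi_t,\eta_{-t}\rangle\to0$. The weight $\psi_s(K+1)$ is at most $\max\psi$ and has integral at most $1$. By monotonicity, the covariance of $\eta_s(K)$ and $\eta_{s'}(K)$ is at most $\rho^N_{t_0}-\mu[\eta(K)]$ when $|s-s'|\ge t_0$. The variance of the integral is thus at most $2t_0\max\psi+\rho^N_{t_0}-\mu[\eta(K)]$, and (3.3) follows. ∎

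The second auxiliary process $\xi_t$ is the half-line process with the births suppressed. If $\xi_0=\eta_0$, then $\xi_t\le\eta_t$. Let $p_t(x,y)$ be the symmetric transition kernel of the walk which jumps at rate $1$ to each neighbor and is killed at rate $\delta$ at site $1$. Put $h_t(x)=\sum_yp_t(x,y)$. For a deterministic $\xi_0$,

$$m_t(x):=E[\xi_t(x)]=\sum_yp_t(x,y)\xi_0(y).$$

Let $B_t$ be a set of stirring particles started from a finite set $B$, the whole set being killed when one of them dies. By duality, $E[\prod_{x\in B}\xi_t(x)]$ solves the backward equation of $B_t$. The product $\prod_{x\in B}m_t(x)$ solves the same equation with the source

$$R_t(B)=\sum_{\{y,y+1\}\subset B}\big(m_t(y+1)-m_t(y)\big)^2\prod_{x\in B\setminus\{y,y+1\}}m_t(x).$$

Therefore

$$\prod_{x\in B}m_t(x)-E\Big[\prod_{x\in B}\xi_t(x)\Big]=\int_0^tE_B\big[R_s(B_{t-s});\ \text{alive}\big]ds.\tag{3.4}$$

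This gives the classical inequality (see [14], Chapter VIII)

$$E\Big[\prod_{x\in B}\xi_t(x)\Big]\le\prod_{x\in B}m_t(x).\tag{3.5}$$

A *birth* is a ring of the $\lambda$-clock which changes the configuration. Births occur at rate $b(\eta)=\lambda\mathbf 1_{k\le\eta(I)<K}$, and until the first one $\eta_t=\xi_t$. By Jensen's inequality and (3.5),

$$P_\eta[\text{no birth in }(0,t]]=E_\eta\big[e^{-\int_0^tb(\xi_s)ds}\big]\ge\exp\Big\{-\lambda\int_0^t\sum_{B\subset I,\,|B|=k}\ \prod_{x\in B}m_s(x)\,ds\Big\}.\tag{3.6}$$

The following estimates are proved in the Appendix, with $C$ an absolute constant:

$$h_t(x)\le\frac{10u(x)}{\sqrt t},\quad|m_t(x+1)-m_t(x)|\le\frac{10}{\sqrt t},\quad p_t(x,y)\le C\min\Big\{\frac{u(x)}t,\frac{u(x)u(y)}{t^{3/2}}\Big\},\tag{3.7}$$

$$\int_0^\infty p_t(x,y)\,dt=u(x\wedge y),\qquad\lim_{t\to\infty}\sqrt{\pi t}\;h_t(x)=u(x).\tag{3.8}$$

Theorem 2.1 reduces to two statements, proved in Sections 4–6.

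- For all values of the parameters,
$$\rho>0\quad\Longrightarrow\quad k=2\ \text{ and }\ \lambda\kappa\rho^2\ge\pi.\tag{3.9}$$
- If $k=2$ and $\delta\le\delta_0$, then
$$\rho>0\quad\text{for all large }\lambda.\tag{3.10}$$

*Proof of Theorem 2.1.* For every $\beta>0$, stationarity makes $\mu_N[\eta(x)]$ affine on $[K,N+1]$, with the value $\beta$ at $N+1$. Thus

$$J_N=\frac{\beta-\mu_N[\eta(K)]}{N+1-K}.\tag{3.11}$$

For $\beta=1$, (3.2) gives the limit of $NJ_N$ and the convergence of the mean in (2.5). For the variance we may assume $G>0$. Apply (3.3) with $\psi(x)$ proportional to $G(x/N)$, and let $N\to\infty$ and then $t_0\to\infty$.

The case $k\ge3$ is contained in (3.9). Let $k=2$. Each $\rho_t$ is nondecreasing and continuous in $\lambda$, as one sees by adding rings to the $\lambda$-clock. Hence $\rho=\inf_t\rho_t$ is nondecreasing and right continuous. Let $\lambda_c=\inf\{\lambda:\rho(\lambda)>0\}$. It is finite by (3.10), and at least $\pi/\kappa$ by (3.9). The second bound in (2.6) holds for $\lambda>\lambda_c$ by (3.9), and at $\lambda_c$ by right continuity. ∎

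## 4. Proof of (3.9)

Suppose $\rho>0$. Then $\nu[b]>0$, for otherwise the stationary process has no births and $\rho\le h_t(K)\to0$. Let $F_t(\eta)$ be the probability that the process started from $\eta^{(+,I)}$ has no birth in $(0,t]$.

In the stationary process, at most one birth at a negative time is followed by no other birth up to time $0$. Computing the mean number of such births, we get

$$\int_0^\infty\nu[b\,F_t]\,dt\le1.\tag{4.1}$$

If $k\ge3$, the products in (3.6) are at most a constant times $(1+s)^{-3/2}$, by (3.7). Then $F_t$ is bounded below uniformly in $t$ and $\eta$, which contradicts (4.1).

Let $k=2$, and compute $m_s$ from $\xi_0=\eta^{(+,I)}$. For $x\in I$, the probability vector $p_s(x,\cdot)/h_s(x)$ has maximum $O(s^{-1/2})$, by (3.7) and (3.8). Its mass on $I$ is therefore negligible, and Lemma 3.1 gives $m_s(x)/h_s(x)\to\rho$ in $L^2(\nu)$. These ratios are bounded by $1$, so by (3.8)

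$$\frac1{\log t}\int_0^t\sum_{1\le x<y\le K}m_s(x)m_s(y)\,ds\longrightarrow\frac{\kappa\rho^2}\pi\quad\text{in }L^1(\nu).$$

If $\lambda\kappa\rho^2<\pi$, then (3.6) gives $\nu[F_t\ge1/t]\to1$. Hence $\nu[bF_t]\ge\nu[b]/(2t)$ for all large $t$, which again contradicts (4.1). ∎

## 5. Proof of (3.10)

A process with $k=2$ and $K>3$ dominates the one with $K=3$, so we take $I=\{1,2,3\}$. In Sections 5 and 6, $c$ and $C$ are positive absolute constants. For a time interval $J$ and an integer $\ell\ge2$, define

$$\mathcal I(J)=\int_J\big(1-\eta_t(3)\big)dt,\qquad\Phi_\ell(\eta)=\sum_{y=3}^{\ell+3}\sin\frac{\pi(y-3)}\ell\;\eta(y).$$

Set $a=e^{-\pi^2}/4$ and $a'=ae^{-\pi^2}/2$. We use three bounds, whose proofs are deferred. They say that activity at the boundary stores particles in the bulk, that the store lasts, and that it can restart the activity.

- For every initial configuration and every $T\ge\ell^2$,
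$$P\Big[\exists\,t\in[\ell^2,T]:\ \mathcal I([t-\ell^2,t])\le\tfrac34\ell^2,\ \Phi_\ell(\eta_t)<a\ell\Big]\le CTe^{-c\ell}.\tag{5.1}$$
- If $\Phi_\ell(\eta)\ge a\ell$, then
$$P_\eta\big[\Phi_\ell(\eta_{\ell^2})<a'\ell\big]\le Ce^{-c\ell}.\tag{5.2}$$
- For every $\varepsilon\in(0,1)$ there is $\delta(\varepsilon)>0$, and for every $\delta\le\delta(\varepsilon)$ there is $\ell_0$, with the following property. If $\ell\ge\ell_0$, $\lambda\ge16/\varepsilon$ and $\Phi_\ell(\eta)\ge a'\ell$, then
$$P_\eta\big[I\text{ is full at some time in }[0,\ell^2]\big]\ge1-\varepsilon/2.\tag{5.3}$$

Fix $A\ge2$, $\varepsilon=2^{-100(2A+1)}$ and $\delta\le\delta(\varepsilon)$. The constant $\delta_0$ is the value of $\delta(\varepsilon)$ for $A=8$. Let

$$T_n=T_0^{(6/5)^n},\qquad e_n=\tfrac12-2^{-n-1}.$$

We take $T_0$ large, depending on $A$ and $\delta$ but not on $\lambda\ge16/\varepsilon$. In particular $T_0\ge\ell_0^2$ and $\sum_nT_n^{-A}\le\varepsilon/2$.

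Suppose that $I$ is full at a stopping time $\sigma$. The *run* started at $\sigma$ is the process which at time $\sigma$ has particles only in $I$, and which uses the same clocks afterwards. It is independent of the past and stays below the original process. It *reaches level* $n$ if, with $\mathcal I$ computed for the run,

$$\mathcal I(J)\le e_i|J|+T_{i-1}\quad\text{for all }1\le i\le n\text{ and all intervals }J\subset[\sigma,\sigma+T_i].\tag{5.4}$$

These inequalities then hold for the original process too. Let $f_n$ be the probability that a run reaches level $n-1$ but not level $n$.

**Claim.** *If $T_0$ is large enough and then $\lambda$ is large enough,*

$$f_n\le T_n^{-A}\quad\text{for all }n\ge1.\tag{5.5}$$

The Claim implies (3.10). Indeed, with probability at least $1/2$ a run reaches all levels. It then occupies site $3$ for a time at least $T_n/2-T_{n-1}$ out of its first $T_n$, for every $n$. By monotonicity and (3.1), $\rho\ge1/4$.

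The next lemma lets us pass from one run to another. Given $H=T_m$ and $S\in\{H^{0.9},H^{1.02},H^{1.1}\}$, call $\eta$ *$S$-loaded* if $\Phi_\ell(\eta)\ge a\ell$ for all integers $\ell$ with $S\le\ell^2\le SH^{0.03}$.

**Lemma 5.1.** *Let $m\ge2$, and assume (5.5) for $n\le m$. If $\eta_0$ is $S$-loaded, there are a stopping time $\tau\le SH^{0.03}+H$ and an event decided by time $\tau$, called success, on which a run started at time $\tau-H$ has reached level $m$. The probability of failure is at most $H^{-2A}$ if $S>H$, and at most $H^{-A}\log H$ if $S<H$.*

*Proof.* Let $n_*=\lfloor\frac1{100}\log_2H\rfloor$ and $\ell_j=2^j\lceil\sqrt S\,\rceil$ for $0\le j<n_*$. Then $S\le\ell_j^2$ and $3\ell_j^2\le SH^{0.03}$. Let $m'=m$ if $S>H$, and $m'=m-1$ otherwise. In both cases $T_{m'}\le S$.

At step $j$ we start a run at the first time in $[\ell_j^2,2\ell_j^2]$ at which $I$ is full. The step is good if this time exists and the run reaches level $m'$. This is decided by time $3\ell_j^2<\ell_{j+1}^2$. On the event $\Phi_{\ell_j}(\eta_{\ell_j^2})\ge a'\ell_j$, the conditional probability that step $j$ is good, given the past at time $\ell_j^2$, is at least

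$$1-\varepsilon/2-\sum_{i\le m}f_i\ge1-\varepsilon,$$

by (5.3). By (5.2), the probability that no step is good is therefore at most

$$\varepsilon^{n_*}+Cn_*e^{-c\sqrt S}\le H^{-2A}.$$

In that case we set $\tau=SH^{0.03}$ and declare failure.

Otherwise we follow the run of the first good step until it has age $H$, and call that time $\tau$. We declare success if it has reached level $m$. This is automatic if $m'=m$. If $m'=m-1$, the probability that one of the at most $n_*$ runs reaches level $m-1$ but not level $m$ is at most $n_*H^{-A}$. ∎

We call this construction a *relay*. It is *short* if $S=H^{0.9}$ and *long* otherwise. A successful short relay lasts between $H$ and $2H$. Since $T_{m-1}=H^{5/6}$, over its whole duration

$$\mathcal I\le H^{0.93}+e_mH+H^{5/6}\le e_{m+2}H.\tag{5.6}$$

The last inequality holds for all $m\ge2$ if $T_0$ is large, because $T_m$ grows doubly exponentially.

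*Proof of the Claim.* We first treat $n\le3$. The number of particles in $I$ decreases at rate at most $2$, and goes from $2$ to $3$ at rate at least $\lambda$. For a run started at time $0$, the probability that this number drops to $1$ before $T_3$ is thus at most $4T_3/\lambda$. The mean time it spends at $2$ before that drop and before $T_3$ is at most $2T_3/\lambda$. Hence $\mathcal I([0,T_3])\le1$ with probability at least $1-6T_3/\lambda$. This gives (5.5) for $n\le3$ if $\lambda$ is large.

Now assume (5.5) up to some $n\ge3$, and consider a run started at time $0$. We use Lemma 5.1 with $m=n-1$, so that

$$H=T_{n-1},\qquad T_n=H^{1.2},\qquad T_{n+1}=H^{1.44}.$$

Let $\mathcal R$ be the event that none of the events in (5.1) occurs, for $T=T_{n+1}$ and $H^{0.9}\le\ell^2\le T_n$. Then $P[\mathcal R^c]\le H^{-2A}$.

From time $T_n$ on, we perform relays one after another. The first is long, with $S=H^{1.02}$. The following ones are short. The first short relay which fails is followed by a long one with $S=H^{1.1}$, after which we return to short relays. The procedure is *completed* when it passes time $T_{n+1}$. It is *interrupted* if a long relay fails, if a second short relay fails, or if a relay is due to start from a configuration which is not loaded.

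At most $2H^{0.44}$ short relays are performed. By the strong Markov property, the probability of an interruption of one of the first two kinds is at most

$$2H^{-2A}+\big(2H^{0.44}H^{-A}\log H\big)^2.$$

Suppose that there is no such interruption, that $\mathcal R$ holds, and that the run reaches level $n$. Let $J$ be an interval which ends before the current time of the procedure. To bound $\mathcal I(J)$, we use (5.4) on $J\cap[0,T_n]$ and (5.6) on the successful short relays contained in $J$. The rest of $J$ lies in the long relays, the failed short relay, and at most two other short relays. Hence

$$\mathcal I(J)\le e_{n+1}|J|+\begin{cases}2H^{1.05}&\text{up to the start of the second long relay,}\\ 2H^{1.13}&\text{at all times.}\end{cases}\tag{5.7}$$

We check that every relay starts from a loaded configuration. On $\mathcal R$ it suffices to have $\mathcal I\le\frac34\ell^2$ over the last $\ell^2$ time units, for each relevant $\ell$. There are three cases.

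1. For the first long relay, $H^{1.02}\le\ell^2\le H^{1.05}$, and (5.4) at level $n$ gives $\mathcal I\le\ell^2/2+H$.
2. A short relay follows a successful relay, so the last $H$ time units are covered by a run which has reached level $n-1$. Here $H^{0.9}\le\ell^2\le H^{0.93}$, and (5.4) gives $\mathcal I\le\ell^2/2+H^{5/6}$.
3. For the second long relay, $H^{1.1}\le\ell^2\le H^{1.13}$, and (5.7) gives $\mathcal I\le\ell^2/2+2H^{1.05}$.

The procedure is therefore completed. Since $2H^{1.13}\le T_n$, (5.7) shows that the original run reaches level $n+1$. We conclude that

$$f_{n+1}\le3H^{-2A}+4H^{0.88-2A}\log^2H\le H^{-1.44A}=T_{n+1}^{-A},$$

because $0.56A>0.88$. ∎

*Proof of (5.1) and (5.2).* Let $\gamma=2(1-\cos(\pi/\ell))\le\pi^2/\ell^2$. The weights in $\Phi_\ell$ vanish on $I$, so only $L_0$ acts on $\Phi_\ell$. Since $\sin(\pi/\ell)\ge2/\ell$,

$$L\Phi_\ell\ge-\gamma\Phi_\ell+\frac2\ell\,\eta(3).$$

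Let $M$ be the martingale part of $\Phi_\ell(\eta_t)$. For $t=s+\ell^2$ we obtain

$$\Phi_\ell(\eta_t)\ge e^{-\pi^2}\Big[\Phi_\ell(\eta_s)+\frac2\ell\big(\ell^2-\mathcal I([s,t])\big)\Big]+\int_s^te^{-\gamma(t-r)}dM_r.\tag{5.8}$$

The jumps of $M$ have size at most $\pi/\ell$ and total rate at most $\ell$. Thus, on $[j\ell^2,(j+2)\ell^2]$, the martingale $\int_{j\ell^2}^te^{\gamma(r-j\ell^2)}dM_r$ has jumps at most $C/\ell$ and predictable quadratic variation at most $C\ell$. By the exponential martingale inequality, its absolute value stays below $a'\ell/2$ with probability at least $1-Ce^{-c\ell}$. On that event the last term in (5.8) is at least $-a'\ell$ for all $s,t$ in the interval.

Taking $s=0$ gives (5.2). A union bound over $j\le T/\ell^2$ gives (5.1). ∎

## 6. Proof of (5.3)

Let $\xi_0=\eta$ and $T=\ell^2/4$, and define

$$W=\int_T^{2T}\xi_t(1)\xi_t(2)\,dt,\qquad\overline W=\int_T^{2T}m_t(1)m_t(2)\,dt.$$

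We shall prove that, for $\delta$ small and $\ell\ge\ell_0(\delta)$,

$$P[W=0]\le C\delta.\tag{6.1}$$

This suffices. If $W>0$, then $\eta_t(I)\ge2$ at some time $t\le\ell^2/2$. From the first such time, $I$ becomes full within one time unit with probability at least $1-2/\lambda-e^{-\lambda}\ge1-\varepsilon/4$.

Below, $o(1)$ refers to $\ell\to\infty$ with $\delta$ fixed, uniformly in $\eta$. Let $g(r)=\sum_{x,y\in\{1,2\}}p_r(x,y)$. By (3.7) and (3.8),

$$\int_0^\infty g(r)\,dr\le5/\delta,\qquad g(r)\le C\delta^{-2}r^{-3/2}.\tag{6.2}$$

*The size of $\overline W$.* Since $\Phi_\ell(\eta)\ge a'\ell$, there are at least $a'\ell/2$ particles in $[a'\ell/2,\ell+3]$. For $\ell\ge\ell_0(\delta)$, each of them dies during $[T,2T]$ with probability at least $c$. Indeed, the invariance principle applies to its hitting time of site $1$, and its remaining lifetime is finite with a law independent of $\ell$. Counting deaths, we get

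$$\delta\int_T^{2T}m_t(1)\,dt\ge c\ell .$$

By the Cauchy–Schwarz inequality, $\int_T^{2T}m_t(1)^2dt\ge c\delta^{-2}$. The first two bounds in (3.7) then give

$$c\delta^{-2}-100\delta^{-1}\le\overline W\le200\delta^{-2}.\tag{6.3}$$

*The first moment.* By duality and (3.5), two stirring particles started from $\{1,2\}$ are alive and occupy $\{y,y+1\}$ at time $r$ with probability at most

$$\prod_{x=1,2}\big(p_r(x,y)+p_r(x,y+1)\big).$$

By the Cauchy–Schwarz inequality, the sum over $y$ is at most $2g(2r)$. For $t\in[T,2T]$, we use (3.4), (3.7) and (6.2), and split the integral at $t/2$:

$$m_t(1)m_t(2)-E[\xi_t(1)\xi_t(2)]\le\int_0^t\min\Big\{1,\frac{100}s\Big\}\,2g(2t-2s)\,ds\le\frac C{\delta t}+\frac{C\log t}{\delta^2t^{3/2}}.$$

Therefore

$$E[W]\ge\overline W-C\delta^{-1}-o(1).\tag{6.4}$$

*The second moment.* Let $T\le s<t\le2T$ and $r=t-s$. By the Markov property and (3.5),

$$E[\xi_s(1)\xi_s(2)\xi_t(1)\xi_t(2)]\le\sum_{y,y'}p_r(1,y)p_r(2,y')\,E[\xi_s(1)\xi_s(2)\xi_s(y)\xi_s(y')].$$

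We apply (3.5) separately to three groups of terms: those with distinct $y,y'\ge3$, those with $y\le2$ or $y'\le2$, and those with $y=y'\ge3$. The sum is at most

$$m_s(1)m_s(2)\Big[m_t(1)m_t(2)+g(r)+m_t(1)\max_yp_r(2,y)\Big].$$

By (3.7), the last term in the bracket has integral in $t$ at most $C\delta^{-2}T^{-1/2}\log T=o(1)$. Hence

$$E[W^2]\le\overline W^{\,2}+2\overline W\big(5\delta^{-1}+o(1)\big).\tag{6.5}$$

For $\delta$ small and $\ell$ large, (6.3)–(6.5) give $E[W]\ge c\delta^{-2}$ and $\operatorname{Var}W\le C\delta^{-3}$. Chebyshev's inequality yields (6.1). ∎

## 7. Proof of Theorems 2.2 and 2.3

From now on constants may depend on all the parameters except $N$.

*Proof of Theorem 2.2(a).* Start from the full configuration. Let $t_1=N^2\log^2N$ and $r_N=\max_yE[\eta_{t_1}(y)]\le1$.

If $\rho=0$, then $r_N\to0$. For $y\le K$ this follows by comparison with the half-line process. For $y>K$ the means solve the heat equation, with boundary values at most $\rho_t$ at $K$ and $0$ at $N+1$. They are thus at most $\rho_{t_1/2}+Ce^{-c\log^2N}$ at time $t_1$.

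The bound (3.6) holds in $\Lambda_N$, with the walk also killed on jumping to $N+1$. Its survival probability $h_s^N(x)$ is at most $h_s(x)$ and at most $Ce^{-cs/N^2}$. By the Markov property at time $N^2$, it is also at most $Ch_{N^2}(x)e^{-cs/N^2}$ for $s\ge N^2$. Hence

$$\int_0^\infty h^N_s(x)h^N_s(y)\,ds\le C\log N,\qquad x,y\in I.$$

Apply (3.6) with initial configuration $\eta_{t_1}$. Each product there contains two factors, at sites $x$ and $y$ say, and its mean is at most $r_Nh^N_s(x)h^N_s(y)$. By Jensen's inequality, there is no birth after time $t_1$ with probability at least $N^{-Cr_N}$.

The process without births survives for a time $t_1$ with probability at most $CNe^{-c\log^2N}$. So for large $N$ the system is empty at time $2t_1$ with probability at least $\frac12N^{-Cr_N}$. By monotonicity the same holds from every configuration, and iteration proves (a). ∎

For the remaining proofs we take $K=3$, $k=2$, and parameters for which (5.5) holds. Let $H=T_m$ be the largest of the scales not exceeding $N$, so that $H>N^{5/6}$. "Loaded" now means $H^{0.9}$-loaded.

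**Lemma 7.1.** *Let $N$ be large and $\beta\in[0,1]$, and start the process in $\Lambda_N$ from a loaded configuration. With probability at least $1-H^{1-A}$, it is loaded again at a stopping time $\tau\in[H,2H]$, and $\mathcal I([0,\tau])\le\tau/2$.*

*Proof.* Delete the particles beyond $\sqrt N+3$. The resulting configuration is still loaded. Start the half-line process from it and perform a short relay. On success, (5.6) bounds $\mathcal I$. Outside the events in (5.1), the final configuration is loaded, as in case 2 of the proof of the Claim.

The half-line process stays below the process in $\Lambda_N$ until one of its particles reaches $N$. Each of these particles follows a stirring trajectory started in $[1,\sqrt N+3]$, either at time $0$ or at a ring of the $\lambda$-clock. The probability that one of them reaches $N$ by time $2N$ is therefore at most $CNe^{-cN}$. Lemma 5.1 and (5.1) complete the proof. ∎

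*Proof of Theorem 2.2(b).* By monotonicity we may take $K=3$. The full configuration is loaded, and loaded configurations are nonempty. Iterating Lemma 7.1,

$$S_N(t)\ge(1-H^{1-A})^{\lceil t/H\rceil}\ge\tfrac12\exp\{-2tN^{-5A/6}\}.$$

It remains to choose $A>6z/5$. ∎

*Proof of Theorem 2.3.* The stationary measure is dominated by the one with $\beta=1$. The first statement thus follows from (3.2) and (3.11). For the second it suffices to show that, for $K=3$,

$$\liminf_N\mu_N[\eta(3)]\ge1/2.\tag{7.1}$$

Indeed, (7.1) extends to $K>3$ by monotonicity. A particle at $3$ is at $K$ one time unit later with probability bounded below, so $\liminf\mu_N[\eta(K)]>0$, and (3.11) applies.

Take $A=8$. Consider stirring particles in $\Lambda_N$ which are killed at rate $\delta$ at site $1$ and leave at rate $1$ from site $N$. Started from $x_1<\dots<x_n$, they all leave from $N$ with probability

$$\prod_{i=1}^n\frac{u(x_i)-i+1}{u(N+1)-i+1}.$$

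To check this classical formula, note that each factor is harmonic for its own particle, that the two blocked jumps of an adjacent pair cancel, and that the last factor becomes $1$ when its particle leaves.

For $(x_1,x_2,x_3)=(1,2,3)$ the product is at least $cN^{-3}$. The probability that one of the three particles is still present at time $N^3$ is at most $Ce^{-cN}$. By duality for the process without births, $I$ is therefore full at time $N^3$ with probability at least $cN^{-3}$, from every configuration.

A run started then reaches level $m$ with probability at least $1/2$. As in Lemma 7.1, it then makes the configuration loaded, except with vanishing probability. So from every configuration the mean time needed to become loaded is at most $CN^6$.

Apply Lemma 7.1 repeatedly, waiting after each failure until the configuration is loaded again. Up to time $t$, the mean time not covered by successful applications is at most $CN^6(1+tH^{-A})$. During the successful applications site $3$ is occupied at least half of the time. Letting $t\to\infty$ gives

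$$\mu_N[\eta(3)]\ge\tfrac12-CN^6H^{-8}.$$

Since $H^8>N^{20/3}$, this proves (7.1). ∎

## Appendix

We prove (3.7) and (3.8). Denote the dead state by $\varnothing$ and put $u(\varnothing)=0$. Then $u$ is harmonic for the killed walk.

Run two copies $X,Y$ of the walk, independently until the first time $\sigma$ at which they coincide and together afterwards. Start them from $(x,x+1)$ or from $(\varnothing,x)$. Then $D_t=u(Y_t)-u(X_t)$ is a nonnegative martingale, and before $\sigma$ one of its moves is a jump by $+1$ at rate $1$.

Let $r\ge1$ and $f(D)=1-e^{-D/r}$. By concavity, the drift of $f(D_t)$ before $\sigma$ is at most

$$f(D+1)-f(D)-f'(D)\le-\frac{e^{-D/r}}{3r^2}.$$

Hence $E\int_0^\sigma e^{-D_t/r}dt\le3rD_0$. Distinguishing whether or not $D$ ever reaches $r$, we get

$$P[\sigma>t]\le\frac{D_0}r+\frac{3erD_0}t.$$

The choice $r=\sqrt t$ gives the first two bounds in (3.7) for $t\ge1$. For $t<1$ they are trivial.

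The kernel $p_t$ is dominated by that of the reflected walk, which is at most $C/\sqrt t$. By symmetry and the semigroup property,

$$p_t(x,y)\le Ct^{-1/2}h_{t/2}(x),\qquad p_t(x,y)\le Ct^{-1/2}h_{t/3}(x)h_{t/3}(y).$$

This gives the third bound in (3.7).

The function $x\mapsto u(x\wedge y)$ is bounded, and the generator of the killed walk maps it to $-\mathbf 1_{x=y}$. Since the walk dies almost surely, this function is the Green function, which is the first part of (3.8).

Finally, let $\zeta$ be the lifetime of the walk, and let $q\in(0,1)$ solve $q+q^{-1}=2+s$. A first step analysis gives

$$E_x[e^{-s\zeta}]=\frac{\delta\,q^{x-1}}{\delta+s+1-q}.$$

As $s\downarrow0$ we have $1-q\sim\sqrt s$, and so

$$\int_0^\infty e^{-st}h_t(x)\,dt=\frac{1-E_x[e^{-s\zeta}]}s\sim\frac{u(x)}{\sqrt s}.$$

The Tauberian theorem for monotone functions ([12], Section XIII.5) gives $h_t(x)\sim u(x)/\sqrt{\pi t}$. ∎
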